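\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\ind}{{\sf 1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pfk}{\mathfrak{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bone}{{\boldsymbol{1}}}
\newcommand{\bzero}{{\boldsymbol{0}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\hat}{\widehat}

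\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the scaling limit of the disordered gPS model]{A short proof of the scaling limit of the disordered generalized Poland--Scheraga model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the disordered generalized Poland--Scheraga model, two DNA strands carry independent i.i.d.\ sequences $\hat\omega$ and $\bar\omega$, and a contact between monomers $i$ and $j$ has energy $V(\hat\omega_i,\bar\omega_j)$. Berger and Legrand proved that, in an intermediate disorder regime, the partition function converges to a chaos expansion driven by a Gaussian field with correlations along rows and columns. We give a short proof of their theorem in its full generality. We split the weight of a contact into its four Hoeffding components, which yields an It\^o-type inequality for sums against the disorder. Iterating this inequality controls every term of the discrete expansion, and the continuum estimates then follow from Fatou's lemma. No multi-point correlation has to be estimated, and the only limit theorem applied to the disorder is the central limit theorem for i.i.d.\ variables.
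\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Poland--Scheraga model and its intermediate disorder limit}

The model of Poland and Scheraga \cite{PS70} represents the bonded base pairs of a DNA molecule by the points of a renewal process. Garel and Orland \cite{GO04} generalized it so that the two sides of a loop may have different lengths. The contacts then form a renewal process in $\N^2$, and the homogeneous version of this \emph{gPS model} was analyzed by Giacomin and Khatib \cite{GK17}. The effect of disorder was studied in \cite{BGK20} for i.i.d.\ contact energies, and in \cite{Leg21} for energies built from two sequences, one for each strand.

\subsubsection*{Intermediate disorder regime}
One way to detect that disorder is relevant is to let its strength vanish as the system grows, and to look for a limit that is still random. This was done for the directed polymer by Alberts, Khanin and Quastel \cite{AKQ14}, and for a general class of models with independent disorder by Caravenna, Sun and Zygouras \cite{CSZ17}. Recent extensions include heavy-tailed disorder \cite{Gom26} and pinning in a correlated Gaussian environment \cite{SWW26}. These results do not cover the gPS model with two disorder sequences, in which any two contacts on a common row or column are dependent.

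\subsubsection*{The theorem of Berger and Legrand}
The intermediate disorder limit of this model is the main result of \cite{BL24}, and to our knowledge the proof given there is the only one available. It works directly with the dependent field. The field is shown to converge by the method of moments, starting from bounds on its multi-point correlations. The continuum integrals are bounded by counting pattern-avoiding permutations and estimating singular integrals. The discrete ones are bounded separately, by classifying the alignments of two renewal trajectories and using large deviations for their intersections.

We prove the same theorem without any of these steps. The starting point is that a contact weight is the sum of a constant, a function of $\hat\omega_i$, a function of $\bar\omega_j$, and a term that is centered in each of the two variables. When summed against coefficients that depend only on the past, each of the last three pieces gives orthogonal terms. The triangle inequality then bounds the full sum (Lemma~\ref{lem:ito}), so the correlations \emph{between} the pieces never have to be computed. A term of order $k$ is bounded by applying this inequality $k$ times.

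\subsection*{Some notation}
Points of the plane are written in bold, $\bs=(s_1,s_2)$, and $|\bs|:=|s_1|+|s_2|$. We write $\bs\prec\bt$ if $s_1<t_1$ and $s_2<t_2$, and $\bs\preceq\bt$ for the weak inequalities. Integer parts are taken coordinatewise. A \emph{rectangle} is a set $[a,b)\times[c,d)\subset\R_+^2$, a \emph{box} is a product of rectangles, and a \emph{step function} is a finite linear combination of indicators of boxes. The norm of $L^2(\bbP)$ is denoted by $\|\cdot\|$. Constants $C$ may change from line to line, but never depend on the parameters $n$, $k$, $\delta$ used below.

\subsection{The generalized Poland--Scheraga model: definition}

Let $\btau$ be a renewal process started at $\bzero$, whose increments have the probability distribution
\begin{equation}\label{def:tau}
\bP(\btau_1=\bi)=L(|\bi|)\,|\bi|^{-(2+\alpha)},\qquad \bi\in\N^2,
\end{equation}
where $L$ is positive and slowly varying. We identify $\btau$ with the set $\{\btau_1,\btau_2,\dots\}$ and put $u(\bi):=\bP(\bi\in\btau)$ for $\bi\in\bbZ^2$.

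Under $\bbP$, let $(\hat\omega_i)_{i\ge1}$ and $(\bar\omega_j)_{j\ge1}$ be independent i.i.d.\ sequences with a common law. Let $\omega_\bi:=V(\hat\omega_{i_1},\bar\omega_{i_2})$ for a symmetric function $V$, and assume that $\lambda(\beta):=\log\bbE[e^{\beta\omega_\bone}]$ is finite on some interval $[0,\beta_0)$ with $\beta_0>0$. For $\beta\in[0,\beta_0)$, $h\in\R$ and $\bn\in\N^2$, the partition function is
\begin{equation}\label{def:Z}
Z^{\beta}_{\bn,h}:=\bE\Big[\ind_{\{\bn\in\btau\}}\prod_{\bi\in\btau,\ \bi\preceq\bn}e^{\beta\omega_\bi-\lambda(\beta)+h}\Big].
\end{equation}
Following \cite{BL24}, for $r\in\N$ we write $\bbP\in\Pfk_r$ if $\bbE[\omega_\bone^k\,|\,\hat\omega_1]$ is a.s.\ constant for each $k<r$ and
\[
\sigma_r^2:=\frac{1}{(r!)^2}\,\mathrm{Var}\big(\bbE[\omega_\bone^r\,|\,\hat\omega_1]\big)\in(0,\infty).
\]

\section{Main result: intermediate disorder for the gPS model}

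Throughout the paper we fix $\bt\succ\bzero$ and set
\[
\bn:=\lfloor n\bt\rfloor,\qquad T:=|\bt|,\qquad c_n:=n^{2-\alpha}L(n),\qquad \phi_n:=c_n\,u .
\]

\subsection{The renewal function and the limiting field}

We use two published facts about $\btau$, which are also inputs of \cite{BL24}. The first is the renewal theorem of Williamson \cite{Will68}, in the form given in \cite[Thm.~3.1]{B19}. The second comes from \cite[Thm.~4.1]{B19}.

\begin{proposition}[\cite{Will68,B19}]\label{prop:renewal}
Assume \eqref{def:tau} with $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] There is a continuous function $\phi:(0,\infty)^2\to\R_+$ such that $\phi_n(\bi_n)\to\phi(\bs)$ whenever $\bi_n/n\to\bs\succ\bzero$.
\item[(ii)] For all $\bi\in\N^2$, we have $u(\bi)\le C\,|\bi|^{\alpha-2}/L(|\bi|)$.
\end{enumerate}
\end{proposition}

Since $m^\alpha/L(m)\le Cn^\alpha/L(n)$ for all integers $1\le m\le Tn$ (see \cite[Thm.~1.5.3]{BGT87}), it follows that
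\begin{equation}\label{eq:crude}
\phi_n(\bi)\le C\,(n/|\bi|)^2\quad\text{for }0<|\bi|\le Tn,
\qquad
\phi(\bs)\le C\,|\bs|^{-2}\quad\text{for }|\bs|\le T .
\end{equation}

Let $\cM$ be the centered Gaussian field on $\R_+^2$ with covariance
\[
\bbE[\cM(\bu)\cM(\bv)]=(u_1\wedge v_1)(u_2\wedge v_2)(u_1\vee v_1+u_2\vee v_2).
\]
The right-hand side equals $u_2v_2(u_1\wedge v_1)+u_1v_1(u_2\wedge v_2)$. We may therefore take $\cM(\bs)=s_2\hat B(s_1)+s_1\bar B(s_2)$, where $\hat B$ and $\bar B$ are independent standard Brownian motions. The increment of $\cM$ over a rectangle is then
\begin{equation}\label{eq:M}
\cM(J\times K)=|K|\,\hat B(J)+|J|\,\bar B(K),
\end{equation}
where $|J|$ is the length of the interval $J$ and $\hat B(J)$ is the increment of $\hat B$ over $J$.

\subsection{Statement of the main result}

For $k\ge1$, with the conventions $\bs_0:=\bzero$ and $\bs_{k+1}:=\bt$, let
\[
\psi_k(\bs_1,\dots,\bs_k):=\ind_{\{\bzero\prec\bs_1\prec\cdots\prec\bs_k\prec\bt\}}\prod_{l=1}^{k+1}\phi(\bs_l-\bs_{l-1}).
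\]
The iterated integrals in the next statement are constructed in Section~\ref{sec:cont}.

\begin{theorem}[Berger and Legrand \cite{BL24}]\label{thm:main}
Assume \eqref{def:tau} with $\alpha\in(\frac12,1)$, and let $\bbP\in\Pfk_r$ for some $r\in\N$. Let $\beta_n\ge0$ and $h_n\in\R$ satisfy
\begin{equation}\label{eq:scaling}
\frac{h_n}{n^{-\alpha}L(n)}\to\hat h\in\R,
\qquad
\frac{\beta_n}{(n^{\frac12-\alpha}L(n))^{1/r}}\to\hat\beta\in[0,\infty).
\end{equation}
Then, for every $\bt\succ\bzero$, the random variable $n^{2-\alpha}L(n)\,Z^{\beta_n}_{\lfloor n\bt\rfloor,h_n}$ converges in distribution to
\begin{equation}\label{eq:limit}
\bZ:=\phi(\bt)+\sum_{k\ge1}\ \idotsint\psi_k(\bs_1,\dots,\bs_k)\prod_{l=1}^k\big(\sigma_r\hat\beta^r\,\dd\cM(\bs_l)+\hat h\,\dd\bs_l\big).
\end{equation}
Each of the integrals is well defined, and the series converges absolutely in $L^2(\bbP)$.
\end{theorem}

The proof also gives the convergence of second moments, and it covers the free and conditioned partition functions; see Remarks~\ref{rem:second} and~\ref{rem:free}. From now on we work under the assumptions of the theorem, with $n$ large. We write $\kappa:=\sigma_r\hat\beta^r$ and, for a rectangle $R$,
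\[
W(R):=\kappa\,\cM(R)+\hat h\,\mathrm{Leb}(R).
\]

\subsection{Some comments}

Several ingredients of the proof are borrowed. The decomposition of Section~\ref{sec:field} goes back to Hoeffding \cite{Hoe48}, and Lemma~\ref{lem:clt} is the usual projection argument for two-sample $U$-statistics; see Sen \cite{Sen74} for the corresponding invariance principle. Passing from step functions to general kernels through an $L^2$ bound is the method of \cite[\S4]{AKQ14}. The definition of the continuum integrals by a covariance measure and the truncation of short gaps both follow \cite{BL24}. Section~\ref{sec:short} uses two standard devices of renewal theory: an exponential tilt, and singling out the longest gap.

The simplification comes from Lemmas~\ref{lem:ito} and~\ref{lem:iterate}, and from deducing the continuum bounds from the discrete ones. In addition, $h_n$ is treated as the constant Hoeffding component, so it needs no separate argument. No result of \cite{BL24} is assumed. In particular, we neither use nor reprove the functional convergence of the disorder field established there.

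\subsection{Organisation of the rest of the paper}
Section~\ref{sec:field} decomposes the disorder and finds the limit of its sums over rectangles. Section~\ref{sec:int} defines the continuum integrals and proves the inequality for the discrete ones. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Decomposition and convergence of the disorder field}\label{sec:field}

For $\bi\in\N^2$, define (the dependence on $n$ is left implicit)
\[
\eta_\bi:=e^{\beta_n\omega_\bi-\lambda(\beta_n)+h_n}-1,\qquad \xi_\bi:=\eta_\bi/c_n .
\]
Let $m_n:=n^2\,\bbE[\xi_\bone]$ and $a_n(\hat\omega_1):=n^{3/2}\big(\bbE[\xi_\bone\,|\,\hat\omega_1]-\bbE[\xi_\bone]\big)$, and define the function $b_n$ by
\begin{equation}\label{eq:hoeffding}
\xi_\bi=\frac{m_n}{n^2}+\frac{a_n(\hat\omega_{i_1})}{n^{3/2}}+\frac{a_n(\bar\omega_{i_2})}{n^{3/2}}+\frac{b_n(\hat\omega_{i_1},\bar\omega_{i_2})}{c_n}.
\end{equation}
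Then $a_n$ is centered. Since $V$ is symmetric, $b_n$ is centered in each variable when the other one is frozen. We abbreviate $\|a_n\|:=\|a_n(\hat\omega_1)\|$ and $\|b_n\|:=\|b_n(\hat\omega_1,\bar\omega_1)\|$.

\begin{lemma}\label{lem:sizes}
As $n\to\infty$, we have $m_n\to\hat h$, $\|\eta_\bone\|\to0$ and $\|b_n\|\to0$. Moreover, $a_n$ converges in $L^2$ to a centered function $a$ with $\|a\|=\kappa$.
\end{lemma}

\begin{proof}
We have $m_n=n^2(e^{h_n}-1)/c_n\to\hat h$ by \eqref{eq:scaling}. Write $\omega:=\omega_\bone$, with positive and negative parts $\omega_\pm$, and fix $\gamma\in(0,\beta_0/2)$. Since $\alpha>\frac12$, we have $\beta_n\to0$, so eventually $e^{\beta_n\omega}\le e^{\gamma\omega_+}\in L^2$. Dominated convergence gives $\lambda(\beta_n)\to0$ and $\|\eta_\bone\|\to0$. The four terms of \eqref{eq:hoeffding} are orthogonal, so $\|b_n\|\le\|\eta_\bone\|$.

By Taylor's formula, $e^{\beta_n\omega}=\sum_{k<r}(\beta_n\omega)^k/k!+\beta_n^rX_n$, where
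\[
X_n:=\frac{\omega^r}{(r-1)!}\int_0^1(1-x)^{r-1}e^{x\beta_n\omega}\,\dd x\longrightarrow\frac{\omega^r}{r!},
\qquad
|X_n|\le D:=\omega_+^re^{\gamma\omega_+}+\omega_-^r .
\]
The first term of $D$ is in $L^2$, and $\omega_-^r=(-1)^r(\omega^r-\omega_+^r)$. As $\sigma_r<\infty$, it follows that $\bbE[D\,|\,\hat\omega_1]\in L^2$. By dominated convergence, $\bbE[X_n\,|\,\hat\omega_1]\to\bbE[\omega^r\,|\,\hat\omega_1]/r!$ almost surely and in $L^2$. Since $\bbP\in\Pfk_r$, the terms with $k<r$ do not contribute to $a_n$, and
\[
a_n(\hat\omega_1)=\frac{n^{3/2}\beta_n^r}{c_n}\,e^{h_n-\lambda(\beta_n)}\big(\bbE[X_n\,|\,\hat\omega_1]-\bbE[X_n]\big).
\]
The prefactor tends to $\hat\beta^r$ by \eqref{eq:scaling}, which proves the last claim.
\end{proof}

For a rectangle $R$, let $W_n(R)$ be the sum of the $\xi_\bi$ over all $\bi\in\N^2$ with $\bi/n\in R$.

\begin{lemma}\label{lem:clt}
$W_n(R)$ converges in distribution to $W(R)$, jointly for any finite family of rectangles.
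\end{lemma}

\begin{proof}
Sum \eqref{eq:hoeffding} over $\bi/n\in R=J\times K$. The variables $b_n(\hat\omega_{i_1},\bar\omega_{i_2})$ are pairwise orthogonal, so their contribution has norm $O(n\|b_n\|/c_n)$. This tends to $0$ because $\alpha<1$. Replacing $a_n$ by $a$ makes an error of norm $O(\|a_n-a\|)$. Hence, up to a term that vanishes in $L^2$,
\[
W_n(R)=\hat h\,|J||K|+\frac{|K|}{\sqrt n}\sum_{i/n\in J}a(\hat\omega_i)+\frac{|J|}{\sqrt n}\sum_{j/n\in K}a(\bar\omega_j).
\]
The claim follows from the central limit theorem and \eqref{eq:M}.
\end{proof}

\section{Continuum and discrete stochastic integrals}\label{sec:int}

\subsection{Integration with a covariance measure}\label{sec:cont}

This subsection only gives a meaning to the integrals in \eqref{eq:limit}. Let $Q:=[0,t_1)\times[0,t_2)$. By \eqref{eq:M}, for rectangles $R,R'\subset Q$ we have $\bbE[\cM(R)\cM(R')]=\nu(R\times R')$, where $\nu$ is the finite measure on $Q^2$ given by
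\[
\int f\,\dd\nu=\int_Q\Big(\int_0^{t_2}f\big(\bs,(s_1,y)\big)\,\dd y+\int_0^{t_1}f\big(\bs,(x,s_2)\big)\,\dd x\Big)\dd\bs .
\]
Wick's formula then gives $\bbE[W(R_1)\cdots W(R_{2k})]=\nu_k(R_1\times\cdots\times R_{2k})$, with
\begin{equation}\label{eq:wick}
\nu_k:=\sum_\pi\ \prod_{\{l,l'\}\in\pi}\kappa^2\,\nu(\dd\bs_l,\dd\bs_{l'})\prod_{\{l\}\in\pi}\hat h\,\dd\bs_l .
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,2k\}$ into pairs and singletons. The number of singletons is even, so $\nu_k$ is a finite non-negative measure on $Q^k\times Q^k$, whatever the sign of $\hat h$.

Put $I(\ind_{R_1\times\cdots\times R_k}):=W(R_1)\cdots W(R_k)$, and extend $I$ linearly to step functions on $Q^k$. Then
\begin{equation}\label{eq:isometry}
\|I(F)\|^2=\int F\otimes F\,\dd\nu_k .
\end{equation}
The right-hand side is at most $\int F^2\,\dd\mu_k$, where $\mu_k$ is the common marginal of $\nu_k$ on the two factors $Q^k$. Step functions are dense in $L^2(\mu_k)$, so $I$ and \eqref{eq:isometry} extend to bounded Borel functions.

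We call a Borel function $F$ \emph{integrable} if $\int|F\otimes F|\,\dd\nu_k<\infty$, and we then define $I(F)$ as the $L^2$ limit of $I(F\ind_{\{|F|\le j\}})$ as $j\to\infty$. Dominated convergence in \eqref{eq:isometry} shows that this limit exists. It also gives the following property.
\begin{itemize}
\item[(DC)] If the $F_j$ are bounded Borel functions, $F_j\to F$ everywhere, and $|F_j|\le H$ for an integrable $H$, then $I(F_j)\to I(F)$ in $L^2(\bbP)$.
\end{itemize}
The $k$-th integral in \eqref{eq:limit} is $I(\psi_k)$. The integrability of $\psi_k$ is proved in Section~\ref{sec:conclusion}.

\begin{remark}
Let $I^\cM$ be the integral obtained for $\kappa=1$ and $\hat h=0$; it is the integral against $\cM^{\otimes k}$ of \cite{BL24}. In that paper, the product in \eqref{eq:limit} is expanded and the Lebesgue variables are integrated first. This gives the same random variable:
\[
I(F)=\sum_{A\subset\{1,\dots,k\}}\kappa^{|A|}\,\hat h^{k-|A|}\,I^\cM(F_A),
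\qquad F_A:=\int F\prod_{l\notin A}\dd\bs_l .
\]
Indeed, the identity is clear for boxes, and it extends to bounded $F$ by (DC) and the monotone class theorem. If $F\ge0$ is integrable, keep in \eqref{eq:wick} only the partitions whose singletons are the indices outside $A$ in both factors $Q^k$. This shows that $F_A$ is integrable for $I^\cM$ whenever its coefficient is non-zero, and (DC) extends the identity to $F$.
\end{remark}

\subsection{An It\^o-type inequality}

For a finitely supported function $f:\bbZ^2\to\R_+$, define
\begin{equation}\label{eq:norm}
\begin{split}
\cN_n(f):={}&\frac{|m_n|}{n^2}\sum_{x,y}f(x,y)+\frac{\|b_n\|}{c_n}\Big(\sum_{x,y}f(x,y)^2\Big)^{1/2}\\
&+\frac{\|a_n\|}{n^{3/2}}\Big(\sum_x\Big(\sum_yf(x,y)\Big)^2\Big)^{1/2}
+\frac{\|a_n\|}{n^{3/2}}\Big(\sum_y\Big(\sum_xf(x,y)\Big)^2\Big)^{1/2}.
\end{split}
\end{equation}
The functional $\cN_n$ is non-decreasing, subadditive and homogeneous. It is invariant under translations and under $\bi\mapsto-\bi$.

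The \emph{past} of a site $\bi\in\N^2$ consists of the variables $\hat\omega_x$ with $x<i_1$ and $\bar\omega_y$ with $y<i_2$. Its \emph{future} consists of those with $x>i_1$ and $y>i_2$.

\begin{lemma}\label{lem:ito}
Let $(Y_\bi)_{\bi\in\N^2}$ be square-integrable random variables, only finitely many of which are non-zero. Assume either that each $Y_\bi$ is a function of the past of $\bi$, or that each $Y_\bi$ is a function of the future of $\bi$. If $\|Y_\bi\|\le f(\bi)$ for all $\bi$, then
\[
\Big\|\sum_\bi Y_\bi\,\xi_\bi\Big\|\le\cN_n(f).
\]
\end{lemma}

\begin{proof}
We treat the case of the past; for the future, reverse the order of the indices. Insert \eqref{eq:hoeffding} and bound the four resulting sums separately. The sum containing $m_n$ is bounded by the triangle inequality.

Next, let $S_x:=\sum_yY_{(x,y)}$, which is a function of $\bar\omega$ and of $\hat\omega_1,\dots,\hat\omega_{x-1}$. The variables $S_x\,a_n(\hat\omega_x)$ are martingale differences, each a product of two independent factors. Therefore
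\[
\Big\|\sum_\bi Y_\bi\,a_n(\hat\omega_{i_1})\Big\|^2=\|a_n\|^2\sum_x\|S_x\|^2\le\|a_n\|^2\sum_x\Big(\sum_yf(x,y)\Big)^2 .
\]
The sum containing $a_n(\bar\omega_{i_2})$ is treated symmetrically.

Finally, let $U_\bi:=Y_\bi\,b_n(\hat\omega_{i_1},\bar\omega_{i_2})$, so that $\|U_\bi\|\le\|b_n\|f(\bi)$ by independence. If $i_1<j_1$, then $\hat\omega_{j_1}$ enters the product $U_\bi U_\bj$ only through the factor $b_n(\hat\omega_{j_1},\bar\omega_{j_2})$. Integrating it out gives $\bbE[U_\bi U_\bj]=0$. The same holds if $i_2<j_2$, by integrating out $\bar\omega_{j_2}$. The $U_\bi$ are thus pairwise orthogonal, and $\|\sum_\bi U_\bi\|^2\le\|b_n\|^2\sum_\bi f(\bi)^2$.
\end{proof}

\subsection{Discrete integrals of higher rank}

A \emph{chain} is a sequence $\bi_1\prec\cdots\prec\bi_k$ of points of $\N^2$. For a function $F$ supported on finitely many chains of length $k$, set
\[
I_n(F):=\sum_{\bi_1\prec\cdots\prec\bi_k}F(\bi_1,\dots,\bi_k)\,\xi_{\bi_1}\cdots\xi_{\bi_k}.
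\]
For $k=0$, $F$ is a number and $I_n(F):=F$.

\begin{lemma}\label{lem:iterate}
\begin{enumerate}
\item[(i)] If $F$ vanishes unless $\bi_k\preceq\bn$, then $\|I_n(F)\|^2\le C^kn^{-2k}\sum F^2$.
\item[(ii)] Let $\bi_0,\bi_{k+1}\in\bbZ^2$, $p\in\{1,\dots,k+1\}$ and $A\ge0$. Suppose that, for some finitely supported functions $f_l:\bbZ^2\to\R_+$,
\[
|F(\bi_1,\dots,\bi_k)|\le A\prod_{1\le l\le k+1,\ l\ne p}f_l(\bi_l-\bi_{l-1})
\]
for every chain. Then $\|I_n(F)\|\le A\prod_{l\ne p}\cN_n(f_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are trivial for $k=0$, and we argue by induction on $k$. Singling out the first or the last point of the chain, we have
\begin{equation}\label{eq:peel}
I_n(F)=\sum_\bi I_n\big(F(\bi,\cdot)\big)\,\xi_\bi=\sum_\bi I_n\big(F(\cdot,\bi)\big)\,\xi_\bi .
\end{equation}
The coefficient of $\xi_\bi$ is a function of the future of $\bi$ in the first sum, and of its past in the second. Lemma~\ref{lem:ito} therefore applies to both.

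(i) The sequences $m_n$, $\|a_n\|$, $\|b_n\|$ and $n/c_n$ are bounded. If $f$ is supported in $\{\bzero\prec\bi\preceq\bn\}$, the Cauchy--Schwarz inequality thus gives $\cN_n(f)^2\le Cn^{-2}\sum f^2$. Hence $\|I_n(F)\|^2\le Cn^{-2}\sum_\bi\|I_n(F(\bi,\cdot))\|^2$, and the induction hypothesis concludes.

(ii) If $p\ge2$, the induction hypothesis with $\bi$ in place of $\bi_0$ gives
\[
\big\|I_n\big(F(\bi,\cdot)\big)\big\|\le A\,f_1(\bi-\bi_0)\prod_{l\ne1,p}\cN_n(f_l),
\]
and we apply Lemma~\ref{lem:ito} to the first sum in \eqref{eq:peel}. If $p=1$, the induction hypothesis with $\bi$ in place of $\bi_{k+1}$ gives
\[
\big\|I_n\big(F(\cdot,\bi)\big)\big\|\le A\,f_{k+1}(\bi_{k+1}-\bi)\prod_{l=2}^k\cN_n(f_l),
\]
and we apply Lemma~\ref{lem:ito} to the second sum.
\end{proof}

\section{Convergence of the polynomial chaos expansion}\label{sec:proof}

From now on $\bi_0:=\bzero$ and $\bi_{k+1}:=\bn$, and the vectors $\bi_l-\bi_{l-1}$, $1\le l\le k+1$, are called the \emph{gaps} of a chain. Let
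\[
\psi_{n,k}(\bi_1,\dots,\bi_k):=\prod_{l=1}^{k+1}\phi_n(\bi_l-\bi_{l-1}),
\]
which vanishes unless $\bzero\prec\bi_1\prec\cdots\prec\bi_k\prec\bn$. Write each weight in \eqref{def:Z} as $1+\eta_\bi$, expand the product over $\bi\prec\bn$ and use the renewal property. This gives
\begin{equation}\label{eq:expansion}
c_n\,Z^{\beta_n}_{\bn,h_n}=(1+\eta_\bn)\,\mathcal Z_n,
\qquad
\mathcal Z_n:=\phi_n(\bn)+\sum_{k\ge1}I_n(\psi_{n,k}).
\end{equation}
Since $\|\eta_\bn\|\to0$, it suffices to prove that $\mathcal Z_n$ converges in distribution to $\bZ$.

For $\delta\in(0,T]$, we remove the chains that have a short gap:
\[
\psi^\delta_{n,k}:=\psi_{n,k}\prod_{l=1}^{k+1}\ind_{\{|\bi_l-\bi_{l-1}|>\delta n\}},
\qquad
\psi^\delta_k:=\psi_k\prod_{l=1}^{k+1}\ind_{\{|\bs_l-\bs_{l-1}|>\delta\}} .
\]
For fixed $k$ and $\delta$, these functions are bounded uniformly in $n$, by \eqref{eq:crude}. They vanish identically if $(k+1)\delta\ge T$, because the lengths of the gaps add up to $|\bn|\le Tn$ and to $T$ respectively. The cost of the truncation is measured by
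\[
\rho_n(\delta):=\cN_n\big(\phi_n\ind_{\{|\cdot|\le\delta n\}}\big).
\]
Theorem~\ref{thm:main} follows from the next two propositions.

\begin{proposition}\label{prop:trunc}
$I_n(\psi^\delta_{n,k})$ converges in distribution to $I(\psi^\delta_k)$, jointly for any finite family of pairs $(k,\delta)$.
\end{proposition}

\begin{proposition}\label{prop:short}
There are $C$ and $n_0$ such that the following hold for all $\delta\in(0,T]$.
\begin{enumerate}
\item[(i)] $\limsup_{n\to\infty}\rho_n(\delta)\le C\,\delta^{\alpha-\frac12}$.
\item[(ii)] If $n\ge n_0$, $k\ge1$ and $0\le F\le\psi_{n,k}-\psi^\delta_{n,k}$, then $\|I_n(F)\|\le C\,k^42^{-k}\rho_n(\delta)$.
\end{enumerate}
\end{proposition}

We shall use the following standard fact about random vectors \cite[Thm.~3.2]{Bil99}.
\begin{itemize}
\item[($*$)] Suppose that $X_n^j\to X^j$ in distribution for each $j$, that $X^j\to X$ in $L^2$, and that $\lim_j\limsup_n\|X_n-X_n^j\|=0$. Then $X_n\to X$ in distribution.
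\end{itemize}

\subsection{Proof of Proposition~\ref{prop:trunc}}

Let $O\subset Q^k$ be the open set on which $\bzero\prec\bs_1\prec\cdots\prec\bs_k\prec\bt$ and $|\bs_l-\bs_{l-1}|>\delta$ for all $l$. The function $\psi^\delta_k$ is bounded and continuous on $O$, and zero elsewhere. On each dyadic box of side $2^{-j}$ whose closure lies in $O$, let $G_j$ be the value of $\psi_k^\delta$ at the center of the box. Set $G_j:=0$ outside these boxes. The step functions $G_j$ are uniformly bounded and converge everywhere to $\psi_k^\delta$, so $I(G_j)\to I(\psi^\delta_k)$ in $L^2$ by (DC).

Let $G_{j,n}:=G_j(\cdot/n)$. For fixed $j$ and large $n$, this function is supported on chains with $\bi_k\prec\bn$. Consequently, $I_n(G_{j,n})$ is obtained from $I(G_j)$ by replacing each product $W(R_1)\cdots W(R_k)$ with $W_n(R_1)\cdots W_n(R_k)$. By Lemma~\ref{lem:clt}, $I_n(G_{j,n})\to I(G_j)$ in distribution, jointly for finitely many pairs $(k,\delta)$.

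Finally, Lemma~\ref{lem:iterate}(i) gives
\[
\big\|I_n(\psi^\delta_{n,k})-I_n(G_{j,n})\big\|^2
\le C^k\int\big(\psi^\delta_{n,k}-G_{j,n}\big)^2\big(\lfloor n\bs_1\rfloor,\dots,\lfloor n\bs_k\rfloor\big)\,\dd\bs_1\cdots\dd\bs_k .
\]
The integrand and its support are bounded uniformly in $n$. By Proposition~\ref{prop:renewal}(i), it converges Lebesgue-almost everywhere to $(\psi^\delta_k-G_j)^2$. The right-hand side therefore tends to $C^k\int(\psi_k^\delta-G_j)^2$ as $n\to\infty$, and this vanishes as $j\to\infty$. We conclude by ($*$). \qed

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

We first show that $\bZ$ is well defined. Let $0<\delta'<\delta\le T$, and apply Proposition~\ref{prop:short} to $F=\psi^{\delta'}_{n,k}-\psi^\delta_{n,k}$. By Proposition~\ref{prop:trunc} and Fatou's lemma for convergence in distribution,
\begin{equation}\label{eq:fatou}
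\big\|I(\psi_k^{\delta'})-I(\psi_k^\delta)\big\|\le C\,k^42^{-k}\,\delta^{\alpha-\frac12}.
\end{equation}
Since $\psi_k^T=0$, the choice $\delta=T$ shows that $\|I(\psi_k^{\delta'})\|\le Ck^42^{-k}$ for all $\delta'$. As $\delta'\downarrow0$, the function $\psi_k^{\delta'}$ increases everywhere to $\psi_k$. Monotone convergence in \eqref{eq:isometry} shows that $\psi_k$ is integrable, and (DC) gives $I(\psi_k^{\delta'})\to I(\psi_k)$ in $L^2$. Hence \eqref{eq:fatou} also holds with $\psi_k$ in place of $\psi_k^{\delta'}$. In particular $\|I(\psi_k)\|\le Ck^42^{-k}$, so the series \eqref{eq:limit} converges absolutely in $L^2$.

Now set
\[
\mathcal Z_n^\delta:=\phi_n(\bn)+\sum_{k\ge1}I_n(\psi_{n,k}^\delta),
\qquad
\bZ^\delta:=\phi(\bt)+\sum_{k\ge1}I(\psi_k^\delta).
\]
Only the terms with $k<T/\delta$ contribute, so $\mathcal Z_n^\delta\to\bZ^\delta$ in distribution by Propositions~\ref{prop:renewal}(i) and~\ref{prop:trunc}. Summing the bounds of Proposition~\ref{prop:short} and of \eqref{eq:fatou} over $k$, we get
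\[
\limsup_{n\to\infty}\|\mathcal Z_n-\mathcal Z_n^\delta\|\le C\delta^{\alpha-\frac12},
\qquad
\|\bZ-\bZ^\delta\|\le C\delta^{\alpha-\frac12}.
\]
Letting $\delta\downarrow0$ in ($*$) shows that $\mathcal Z_n\to\bZ$ in distribution. By \eqref{eq:expansion}, this proves the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:short}}\label{sec:short}

\subsubsection*{Proof of (i)}
We use Proposition~\ref{prop:renewal}(ii) together with Karamata's theorem on sums of regularly varying sequences \cite[Props.~1.5.8 and~1.5.10]{BGT87}. Since $\alpha<1$,
\[
\sum_yu(x,y)=\sum_yu(y,x)\le C\sum_{m>x}\frac{m^{\alpha-2}}{L(m)}\le C\,\frac{x^{\alpha-1}}{L(x)},
\qquad
\sum_\bi u(\bi)^2\le C\sum_{m\ge2}\frac{m^{2\alpha-3}}{L(m)^2}<\infty .
\]
Inserting these bounds in \eqref{eq:norm} and using Lemma~\ref{lem:sizes}, we obtain
\[
\rho_n(\delta)\le C\,\frac{L(n)}{n^{\alpha}}\sum_{x\le\delta n}\frac{x^{\alpha-1}}{L(x)}
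+C\,\frac{L(n)}{n^{\alpha-\frac12}}\Big(\sum_{x\le\delta n}\frac{x^{2\alpha-2}}{L(x)^2}\Big)^{1/2}+C\,\|b_n\| .
\]
Since $\alpha>\frac12$, the first two terms converge to constant multiples of $\delta^\alpha$ and $\delta^{\alpha-\frac12}$. The last term tends to $0$. This proves (i), because $\delta\le T$.

\subsubsection*{Proof of (ii)}
For $\theta>0$, let $g_n(\bi):=e^{-\theta|\bi|/n}\phi_n(\bi)\ind_{\{|\bi|\le Tn\}}$. For any $\delta_0\in(0,T]$,
\[
\cN_n(g_n)\le\rho_n(\delta_0)+e^{-\theta\delta_0}\rho_n(T).
\]
By (i), we can fix $\delta_0$ small, then $\theta$ large, and then $n_0$, so that $\cN_n(g_n)\le\frac12$ and $|\bn|\ge Tn/2$ for all $n\ge n_0$.

Consider a chain in the support of $F$. It has $k+1\ge2$ gaps, and at least one of them has length at most $\delta n$. We can therefore choose two indices $p\ne q$ such that the $p$-th gap is a longest one and the $q$-th gap has length at most $\delta n$. Splitting the support of $F$ according to this choice, we write $F=\sum_{p\ne q}F_{p,q}$, a sum of $k(k+1)$ terms.

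The longest gap has length at least $|\bn|/(k+1)$, so its factor in $\psi_{n,k}$ is at most $Ck^2$ by \eqref{eq:crude}. The lengths of the gaps add up to at most $Tn$, and hence
\[
F_{p,q}(\bi_1,\dots,\bi_k)\le Ck^2e^{\theta T}\,\big(\phi_n\ind_{\{|\cdot|\le\delta n\}}\big)(\bi_q-\bi_{q-1})\prod_{l\ne p,q}g_n(\bi_l-\bi_{l-1}).
\]
Lemma~\ref{lem:iterate}(ii) now gives $\|I_n(F_{p,q})\|\le Ck^2e^{\theta T}\rho_n(\delta)\,2^{-(k-1)}$. Summing over $p$ and $q$ completes the proof. \qed

\begin{remark}[Second moments]\label{rem:second}
The proof of Lemma~\ref{lem:clt} also shows that $\|W_n(R)\|\to\|W(R)\|$, so the sequence $W_n(R)^2$ is uniformly integrable. For a box $R_1\times\cdots\times R_k\subset O$, the variables $W_n(R_l)$ are independent. Hence the sequence $I_n(G_{j,n})^2$ is uniformly integrable as well. All the other approximations were made in $L^2$, and $\eta_\bn$ is independent of $\mathcal Z_n$. It follows that the second moment of $c_nZ^{\beta_n}_{\bn,h_n}$ converges to $\bbE[\bZ^2]$.
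\end{remark}

\begin{remark}[Other boundary conditions]\label{rem:free}
The partition function conditioned on $\bn\in\btau$ equals $c_nZ^{\beta_n}_{\bn,h_n}/\phi_n(\bn)$, so its limit is $\bZ/\phi(\bt)$.

The free partition function is \eqref{def:Z} without the indicator. It equals $1+\sum_{k\ge1}I_n(\psi^{\mathrm{free}}_{n,k})$, where $\psi^{\mathrm{free}}_{n,k}:=\ind_{\{\bi_k\preceq\bn\}}\prod_{l\le k}\phi_n(\bi_l-\bi_{l-1})$. The proof above applies with two changes. Only the first $k$ gaps are truncated, and in Section~\ref{sec:short} one always takes $p=k+1$, the corresponding factor being at most $1$. The limit is \eqref{eq:limit} with $\phi(\bt)$ and $\phi(\bt-\bs_k)$ replaced by $1$.
\end{remark}

\end{document}
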